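\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Explicit expanders beyond the exponent $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\bf Introduction}

A sumset in $\Fp$ need not be much larger than its summands. The
Cauchy--Davenport bound is attained by two arithmetic progressions with the
same step, and geometric progressions play the same part for products. This
leads one to look for polynomials $F(x,y)$ whose image
$F(A,B)=\{F(a,b):a\in A,\ b\in B\}$ is large for \emph{all} sets $A,B$ of a
given size $n\asymp p^{\alpha}$, $0<\alpha<1$. Such a polynomial is an
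\emph{expander} when $|F(A,B)|\gg n^{\kappa}$ for some exponent
$\kappa=\kappa(\alpha)>1$.

The first example, $x^2+xy$, was found by Bourgain \cite{B}. Hegyv\'ari and
Hennecart \cite{HH} extended it to the family
\begin{equation}\label{family}
F(x,y)=f(x)+x^kg(y),
\end{equation}
where $k\ge1$, $g$ is not constant and $f$ is not of the form $ux^k+v$.
They bound the number of solutions of $F(a,b)=F(a',b')$ by the incidence
theorem of Bourgain, Katz and Tao \cite{BKT}, and their exponent is
inexplicit for $\alpha\le1/2$. Stevens and de Zeeuw \cite{SZ} later reached
the exponent $5/4$ for Bourgain's polynomial. Large sets were studied by
Shkredov \cite{Sh} and, for much more general polynomials, by Bukh and
Tsimerman \cite{BT} and Tao \cite{T}.

In 2026 Lewko \cite{L} and, independently, Miao and Xie \cite{MX} proved the
Szemer\'edi--Trotter theorem in $\Fp^2$ with its sharp exponent (see
\cite{LQH,Y} for applications to other image sets). Inserted in the argument
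of \cite{HH}, it gives at once
\begin{equation}\label{old}
|F(A,B)|\gg\min\{n^{4/3},p\}.
\end{equation}
As far as we know, no better exponent was available for any polynomial
\eqref{family} and any $\alpha$. Since the incidence bound is now sharp,
further progress needs another argument. Over the real numbers, Solymosi and
Zahl \cite{SoZ} raised the exponent $4/3$ of \cite{RSS} to $3/2$, but their
method depends on the ordering of $\mathbb{R}$.

The purpose of this paper is to go beyond \eqref{old}. We prove in section
\ref{s3} that
$$
|F(A,B)|\gg \frac{n^{7/5}}{(\ln n)^{1/5}}\qquad\text{for } n\le p^{5/11},
$$
and we obtain an explicit exponent greater than $4/3$ for every
$\alpha<3/5$. The monomial $x^k$ plays no special role: the result holds for
$f(x)+h(x)g(y)$ whenever $1,f,h$ are linearly independent. In section
\ref{s4} we treat sets of different sizes, and for $n\le p^{5/12}$ we lower
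the bound for the number of solutions of $F(a,b)=F(a',b')$ from $n^{8/3}$ to
$n^{13/5+o(1)}$.

The idea is to let the maps $y\mapsto h(a)y+f(a)$ act on \emph{triples}.
They preserve the ratio $(y_3-y_1)/(y_2-y_1)$, and the triples with a given
ratio form a plane. We use one incidence inequality inside each of these
planes, and a second one to sum over the ratios. Composing rich lines in the
affine group goes back to Elekes \cite{E} and was developed by Rudnev and
Shkredov \cite{RS}. The count of collinear triples in a grid is due to Elekes
and Ruzsa \cite{ER}, and Jones \cite{J} studied the number of distinct ratios.

\section{\bf Incidence inequalities for points, lines and curves}\label{s2}

The only incidence theorem that we quote without proof is the following.

\begin{prop}[Lewko \cite{L}]\label{lewko}
The number of incidences between a set $\mathcal{P}$ of points and a set
$\mathcal{L}$ of lines in $\Fp^2$ is at most
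$$
3(|\mathcal{P}||\mathcal{L}|)^{2/3}+|\mathcal{P}|+|\mathcal{L}|
+\frac{|\mathcal{P}||\mathcal{L}|}{p}.
$$
\end{prop}

Let $G$ be the group of maps $y\mapsto uy+v$ with $u,v\in\Fp$, $u\ne0$. We
identify such a map with the point $(u,v)$, so that
$(u,v)(u',v')=(uu',uv'+v)$.

\begin{lemma}\label{triples}
Let $U,V\subset\Fp$ be non-empty, and put $i(z)=|z(U)\cap V|$ for $z\in G$.
Then
$$
\sum_{z:\ i(z)\ge2+2|U||V|/p}i(z)^3\ll|U|^2|V|^2\ln(2|U|).
$$
\end{lemma}

\begin{proof}
The graph of $z$ contains $i(z)$ points of $\mathcal{P}=U\times V$. Let
$t\ge2+2|\mathcal{P}|/p$, and let $L$ be the number of $z$ with $i(z)\ge t$.
By Proposition \ref{lewko}, $tL/2\le3(|\mathcal{P}|L)^{2/3}+|\mathcal{P}|$.
Moreover $L=0$ unless $t\le\min\{|U|,|V|\}\le|\mathcal{P}|^{1/2}$. Hence
$L\ll|\mathcal{P}|^2/t^3$, and we sum over dyadic values of $t$.
\end{proof}

Every triple $(y_1,y_2,y_3)\in\Fp^3$ with $y_1\ne y_2$ can be written in
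exactly one way as $(x(0),x(1),x(s))$ with $x\in G$ and $s\in\Fp$. Here
$s=(y_3-y_1)/(y_2-y_1)$ is the \emph{ratio} of the triple. For
$U\subset\Fp$, the triples in $U^3$ with ratio $s$ are thus described by
$$
U_s=\{x\in G:\ x(0),x(1),x(s)\in U\}.
$$
The next lemma bounds the variance of $|U_s|$. We separate the main term in
the manner of \cite{MPRRS}.

\begin{lemma}\label{ratios}
If $U\subset\Fp$ and $|U|=N\ge1$, then $\sum_s|U_s|=N^2(N-1)$ and
\begin{equation}\label{variance}
\sum_{s\in\Fp}\Big(|U_s|-\frac{N^2(N-1)}p\Big)^2\ll N^4\ln(2N).
\end{equation}
In particular
\begin{equation}\label{popular}
\sum_{s:\ |U_s|\ge2N^3/p}|U_s|^2\ll N^4\ln(2N).
\end{equation}
\end{lemma}

\begin{proof}
Only \eqref{variance} needs a proof. Write $i=i(z)=|z(U)\cap U|$ and
$\mu=N^2/p$. Since $G$ is sharply $2$-transitive on $\Fp$,
$$
\sum_{z\in G}(i-\mu)=0,\qquad \sum_{z\in G}i(i-1)=N^2(N-1)^2,
$$
whence $\sum_z(i-\mu)^2=pN^2-2N^3+N^4/p\le pN^2$. Two triples have the same
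ratio if and only if an element of $G$, necessarily unique, carries the
first to the second. So $\sum_s|U_s|^2=\sum_zi^2(i-1)$, and the left-hand
side of \eqref{variance} equals
$$
\sum_{z\in G}i(i-1)(i-\mu)=\sum_{z\in G}(i-\mu)^2(i+\mu-1).
$$
If $\mu<1$ we use the first expression, in which the terms with $i<4$
contribute at most $3N^4$. If $\mu\ge1$ we use the second, in which the terms
with $i<4\mu$ contribute at most $5\mu pN^2=5N^4$. In both cases each
remaining term has $i\ge2+2\mu$ and is at most $2i^3$, so Lemma \ref{triples}
applies.
\end{proof}

We now turn to curves. For the rest of this section, $f,h\in\Fp[t]$ have
degree at most $d<p$, and $1,f,h$ are linearly independent. From here on,
implied constants may depend on $d$ and on nothing else. Let $\K$ be an
algebraic closure of $\Fp$, and put
$$
\gamma_t=(h(t),f(t)),\qquad \Gamma=\{\gamma_t:\ t\in\K,\ h(t)\ne0\}.
$$
This is a closed irreducible curve in the affine group over $\K$. By linear
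independence it meets every line in at most $d$ points, so its degree is at
most $d$. Left and right multiplications in the group are affine
automorphisms of the plane. By B\'ezout's theorem, two translates of $\Gamma$
therefore either coincide or have at most $d^2$ common points.

\begin{lemma}\label{stab}
The groups $H=\{z\in G:\Gamma z=\Gamma\}$ and $H'=\{z\in G:z\Gamma=\Gamma\}$
have at most $d$ elements each.
\end{lemma}

\begin{proof}
Fix $\gamma\in\Gamma$. If $S\subset H$ is collinear, so is
$\gamma S\subset\Gamma$, and thus $|S|\le d$. A non-trivial translation
$(1,v)$ generates $p>d$ collinear elements, so $H$ contains none. Hence $H$
embeds in $\Fp^\times$. It is then cyclic, and its elements have a common
fixed point $y_0$. So $H$ lies on the line $uy_0+v=y_0$, and $|H|\le d$. The
proof for $H'$ is the same.
\end{proof}

The next statement is a Szemer\'edi--Trotter bound for the translates of
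$\Gamma$. That the polynomial method gives such bounds in positive
characteristic is the discovery of \cite{L,MX}, and an extension to algebraic
curves is given in \cite{LQH}. We claim no novelty here. We include a proof,
by a Stepanov-type construction, in order to have exactly the form we need.

\begin{prop}\label{curves}
Let $P\subset G$ and $r\ge64d^3(1+|P|/p)$. Then
$$
|\{z\in G:\ |z\Gamma\cap P|\ge r\}|\ll\frac{|P|^2}{r^3}+\frac{|P|}r.
$$
\end{prop}

\begin{proof}
Call $z$, and the curve $z\Gamma$, rich if $|z\Gamma\cap P|\ge r$. We may
assume $r\le|P|$. By Lemma \ref{stab}, each curve $z\Gamma$ comes from at
most $d$ elements $z$.

Suppose first that $r^2>3d^2|P|$. Then $q=\lceil2|P|/r\rceil<r/d^2$, and $q$
distinct rich curves would cover at least $qr-d^2q^2/2>|P|$ points of $P$.
So there are at most $2d|P|/r$ rich elements.

Now let $r^2\le3d^2|P|$, and put
$$
j=\lceil32d^3|P|/r^2\rceil,\qquad M=\lfloor jr/(2d)\rfloor.
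$$
We have $j\le64d^3|P|/r^2$, hence $jr\le p$, and also $M\ge jr/(4d)$. For
$Q\in\K[t,\xi,\eta]$ we define
$$
DQ=h(t)\,\partial_tQ+\xi\big(h'(t)\,\partial_\xi Q+f'(t)\,\partial_\eta Q\big),
\qquad
Q^*(t,u,v)=Q(t,uh(t),uf(t)+v).
$$
Thus $Q^*(t,z)=Q(t,z\gamma_t)$ and $(DQ)^*=h\,\partial_tQ^*$. The operator
$D$ raises the degree in $t$ by at most $d-1$, and does not raise the total
degree in $(\xi,\eta)$.

The polynomials of degree less than $j$ in $t$ and at most $M$ in
$(\xi,\eta)$ form a space of dimension greater than $jM^2/2\ge dj^2|P|$. So
we can choose a non-zero $Q$ in this space such that
$$
(D^iQ)(t,y)=0\ \text{ in }\K[t]\qquad(y\in P,\ 0\le i<j),
$$
since these are at most $dj^2|P|$ linear conditions. Note that
\begin{equation}\label{deg}
\deg_tQ^*<j+dM\le jr\le p.
\end{equation}
If $z\gamma_{t_0}\in P$, then $(h\,\partial_t)^iQ^*(t,z)$ vanishes at $t_0$
for all $i<j$. As $h(t_0)\ne0$ and $j\le p$, the polynomial $Q^*(t,z)$
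vanishes at $t_0$ to order at least $j$. By \eqref{deg}, it is identically
zero whenever $z$ is rich.

Write $Q=\prod_\nu Q_\nu$ with $Q_\nu$ irreducible, of degree $j_\nu$ in $t$
and $M_\nu$ in $(\xi,\eta)$. Let $Z_\nu$ be the set of rich $z$ for which
$Q_\nu^*(t,z)$ is identically zero. Every rich element lies in some $Z_\nu$,
and $Z_\nu$ is empty if $M_\nu=0$. For $z\in Z_\nu$, both $Q_\nu$ and
$DQ_\nu$ vanish at all points $(t,z\gamma_t)$. Fix $\nu$ with $M_\nu\ge1$.

Assume that $j_\nu=0$, or that $Q_\nu$ does not divide $DQ_\nu$. Take $Q_\nu$
itself if $j_\nu=0$, and otherwise the resultant of $Q_\nu$ and $DQ_\nu$ with
respect to $t$. This is a non-zero polynomial in $(\xi,\eta)$, of degree at
most $(2j+d)M_\nu$, which vanishes on $z\Gamma$ for every $z\in Z_\nu$. Hence
\begin{equation}\label{caseA}
|Z_\nu|\le d(2j+d)M_\nu.
\end{equation}

In the remaining case $DQ_\nu=wQ_\nu$, and $w\in\K[t]$ by comparing degrees.
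View $Q_\nu^*$ as a polynomial in $(u,v)$. Each of its coefficients
$c\in\K[t]$ satisfies $hc'=wc$, and has degree less than $p$ by \eqref{deg}.
Two non-zero solutions $c_1,c_2$ satisfy $c_1'c_2=c_1c_2'$, so their degrees
are congruent modulo $p$. The solutions of degree less than $p$ therefore
form a space of dimension one, and
$$
Q_\nu^*=c(t)S(u,v).
$$
The map $Q\mapsto Q^*$ extends to an isomorphism from $\K(t)[\xi,\eta]$ onto
$\K(t)[u,v]$, so $S$ is irreducible by Gauss's lemma.

Call $y\in P$ exceptional if $Q_\nu(t,y)=c(t)S(y\gamma_t^{-1})$ vanishes
identically in $t$. In that event $y\Gamma^{-1}$ is the curve $S=0$ in the
affine group. Two exceptional points $y,y'$ thus satisfy $y^{-1}y'\in H$, so
there are at most $d$ of them. Each $z\in Z_\nu$ now yields at least
$r-d\ge r/2$ pairs $(t,y)$ such that $y=z\gamma_t\in P$ is not exceptional.
Such a pair determines $z$ and satisfies $Q_\nu(t,y)=0$. Hence
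\begin{equation}\label{caseB}
|Z_\nu|\le2j_\nu|P|/r.
\end{equation}
Summing \eqref{caseA} and \eqref{caseB} over $\nu$, we find
$O(jM+j|P|/r)=O(|P|^2/r^3)$ rich elements.
\end{proof}

\begin{defi}
A set $\cA\subset\Gamma\cap G$ is \emph{reduced} if $a^{-1}a'\notin H$ and
$a'a^{-1}\notin H'$ for all distinct $a,a'\in\cA$.
\end{defi}

By Lemma \ref{stab} and greedy colouring, any subset of $\Gamma\cap G$ splits
into fewer than $2d$ reduced sets. If $z=a^{-1}a'$ then
$a'\in\Gamma\cap\Gamma z$, and if $z=a'a^{-1}$ then
$a'\in\Gamma\cap z\Gamma$. So, for a reduced set $\cA$,
\begin{equation}\label{sidon}
\begin{gathered}
\text{each $z\ne1$ has at most $d^2$ representations $a^{-1}a'$}\\
\text{and at most $d^2$ representations $a'a^{-1}$ with $a,a'\in\cA$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{growth}
Let $\cA$ be reduced, $|\cA|=n$, and let $X\subset G$ satisfy $n|X|\le p^2$.
Denote by $E(X)$ the number of solutions of $ax=a'x'$ with $a,a'\in\cA$,
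$a\ne a'$ and $x,x'\in X$. Then
$$
E(X)\ll n^{1/2}|X|^{3/2}\qquad\text{and}\qquad
|\cA X|\gg\min\{n|X|,\,n^{3/2}|X|^{1/2}\}.
$$
\end{lemma}

\begin{proof}
By \eqref{sidon} we have $E(X)\le d^2|X|^2$, which gives the first bound when
$|X|\le n$. Suppose $|X|>n$, and let $r(y)$ be the number of pairs
$(a,x)\in\cA\times X$ with $ax=y$. Then $\sum_yr(y)=n|X|$, $r(y)\le n$ and
\begin{equation}\label{dual}
r(y)\le|y^{-1}\Gamma\cap X^{-1}|.
\end{equation}
Put $\Delta=128d^3(|X|/n)^{1/2}$. Our assumptions give
$\Delta\ge64d^3(1+|X|/p)$. Applying Proposition \ref{curves} to $P=X^{-1}$
with $r=\Delta,2\Delta,4\Delta,\dots$ as long as $r\le n$, we get
$$
E(X)\le\sum_yr(y)^2\ll\Delta n|X|+\frac{|X|^2}{\Delta}+n|X|
\ll n^{1/2}|X|^{3/2}.
$$
The second bound follows from the first, because
$n^2|X|^2\le|\cA X|\,(n|X|+E(X))$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{\bf A family of expanding maps with exponent $7/5$}\label{s3}

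Consider a map $F(x,y)=f(x)+h(x)g(y)$. If $1,f,h$ are linearly dependent,
then either $h$ is constant or $F=h(x)(g(y)+u)+v$ for some constants $u,v$.
In neither case is $F$ an expander (see \cite[section 6]{HH}). The
independence hypothesis in our main result is therefore necessary.

\begin{thm}\label{main}
Let $f,g,h\in\Fp[x]$ have degree at most $d$. Assume that $g$ is not constant
and that $1,f,h$ are linearly independent, and put
$$
F(x,y)=f(x)+h(x)g(y).
$$
If $2\le n\le p^{2/3}$ and $A,B\subset\Fp$ have at least $n$ elements each,
then
$$
|F(A,B)|\gg
\frac{\min\big\{n^{7/5},\ p^{1/13}n^{16/13},\ (pn)^{1/2}\big\}}{(\ln n)^{1/5}},
$$
where the implied constant depends only on $d$. The minimum equals $n^{7/5}$
when $n\le p^{5/11}$.
\end{thm}

A polynomial \eqref{family} with integer coefficients satisfies these
hypotheses, with $h(x)=x^k$, for all but finitely many primes. We deduce the
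theorem from an inequality in which the two sets may have different sizes.

\begin{prop}\label{key}
With the notation of section \ref{s2}, let $\cA$ be reduced, let
$B\subset\Fp$, and let $C=\{a(b):a\in\cA,\ b\in B\}$ be non-empty. Write
$n=|\cA|$, $N=|B|$ and $m=|C|$. If $nN^2\le p^2$ and
\begin{equation}\label{small}
24m\le\min\{nN,\ N^2,\ (pN)^{1/2}\},
\end{equation}
then
$$
n^3N^4\ll m^5\Big(1+\Big(\frac{N^3}{np}\Big)^{1/2}
+\frac{m^3}{n^2p}\Big)^{1/2}\ln N.
$$
\end{prop}

\begin{proof}
Put $T=N^2/(4m)$. It follows from \eqref{small} that
\begin{equation}\label{T}
T\ge6,\qquad nT\ge N,\qquad T\ge2+2Nm/p.
\end{equation}
For $a,a'\in\cA$ let $\ell(a,a')=|a(B)\cap a'(B)|$. Say that $(a,a')$ is
good if $a\ne a'$ and $\ell(a,a')\ge T$. By the Cauchy--Schwarz inequality,
$$
\sum_{a,a'}\ell(a,a')=\sum_{c\in C}|\{a\in\cA:c\in a(B)\}|^2
\ge\frac{n^2N^2}m=4n^2T.
$$
The pairs which are not good contribute at most $nN+n^2T\le2n^2T$. Since
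$\ell(\ell-1)(\ell-2)\ge\ell^3/2\ge T^2\ell/2$ for $\ell\ge T\ge6$, we obtain
\begin{equation}\label{many}
\sum_{(a,a')\text{ good}}\ell(a,a')\big(\ell(a,a')-1\big)\big(\ell(a,a')-2\big)
\ge n^2T^3.
\end{equation}

We now define a graph. Its vertices are the pairs $(s,x)$ with
$s\in\Fp\smallsetminus\{0,1\}$ and $x\in B_s$, that is, the ordered triples
of distinct elements of $B$. We join $(s,x)$ to $(s,x')$ when $ax=a'x'$ for
some good pair $(a,a')$. The relation is symmetric, and there are no loops.

Take a good pair $(a,a')$ and a triple $(y(0),y(1),y(s))$ of distinct
elements of $a(B)\cap a'(B)$. They give the edge from $(s,a^{-1}y)$ to
$(s,a'^{-1}y)$. By \eqref{sidon}, an oriented edge arises in at most $d^2$
ways. So \eqref{many} shows that the number $e$ of edges satisfies
\begin{equation}\label{lower}
e\gg n^2T^3.
\end{equation}

To bound $e$ from above we use the inclusion
$$
\cA B_s\subset C_s,
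$$
which holds for every $s$. Lemma \ref{growth} applies to all subsets of
$B_s$, because $|B_s|\le N^2$. Let
$$
R=c_0\Big(1+\Big(\frac{N^3}{np}\Big)^{1/2}+\frac{m^3}{n^2p}\Big),
$$
where $c_0\ge1$ is a sufficiently large constant depending on $d$. As long as
the graph has a vertex of degree at most $nR$, we delete one such vertex with
its edges. Let $e_1$ be the number of edges deleted and $e_2$ the number
remaining at the end.

We first estimate $e_1$. For a deleted vertex $(s,x)$, let
$V_{s,x}\subset B_s$ be the set of its neighbours at the moment of deletion.
Then $e_1=\sum|V_{s,x}|$. Since $|V_{s,x}|\le nR$, Lemma \ref{growth} gives
$$
|\cA V_{s,x}|\gg nR^{-1/2}|V_{s,x}|.
$$
Let $y\in\cA V_{s,x}$ and $z=yx^{-1}$. Then $z=a''a'^{-1}a$ with $(a,a')$ good
and $a''\in\cA$. As $a''(B)\subset C$, we have
$$
i(z):=|z(B)\cap C|\ge|a'^{-1}a(B)\cap B|\ge T.
$$
Moreover $y\in C_s$, so $x(0)$, $x(1)$ and $x(s)$ are among the $i(z)$
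elements of $B\cap z^{-1}(C)$. This triple and $z$ together determine
$(s,x,y)$. By \eqref{T} and Lemma \ref{triples},
$$
\sum_{(s,x)\text{ deleted}}|\cA V_{s,x}|\le\sum_{z:\ i(z)\ge T}i(z)^3
\ll N^2m^2\ln N.
$$
Therefore
\begin{equation}\label{e1}
e_1\ll R^{1/2}n^{-1}N^2m^2\ln N.
\end{equation}

Next we estimate $e_2$. Let $X_s$ be the set of $x\in B_s$ for which $(s,x)$
remains, and let $\Sigma$ be the set of $s$ with $X_s\ne\varnothing$. Take
$s\in\Sigma$. Every remaining degree exceeds $nR$, so $|X_s|>n$ and
$$
nR|X_s|\le E(X_s)\ll n^{1/2}|X_s|^{3/2}.
$$
This inequality and the second part of Lemma \ref{growth} yield
\begin{equation}\label{core}
|B_s|\ge|X_s|\gg nR^2,\qquad
|C_s|\ge|\cA X_s|\gg n^{3/2}|X_s|^{1/2}\gg n^2R,
\end{equation}
with constants independent of $c_0$. We can thus fix $c_0$ so that
$|B_s|\ge2N^3/p$ and $|C_s|\ge2m^3/p$ for all $s\in\Sigma$. It also follows
from \eqref{core} that
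$$
E(X_s)\ll n^{1/2}|X_s|^{3/2}\ll n^{-1}|B_s||C_s|.
$$
We apply \eqref{popular} to $B$ and to $C$. Since $m\le N^2$, we get
\begin{equation}\label{e2}
e_2\le\sum_{s\in\Sigma}E(X_s)
\ll\frac1n\Big(\sum_{s\in\Sigma}|B_s|^2\Big)^{1/2}
\Big(\sum_{s\in\Sigma}|C_s|^2\Big)^{1/2}
\ll n^{-1}N^2m^2\ln N.
\end{equation}

Together, \eqref{lower}, \eqref{e1} and \eqref{e2} give
$n^2N^6/m^3\ll R^{1/2}n^{-1}N^2m^2\ln N$, which is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $n$ is large in terms of $d$, and in particular that
$p>d$. The set $\{\gamma_a:a\in A,\ h(a)\ne0\}$ has at least $(n-d)/d$
elements, so it contains a reduced set $\cA$ of size
$\lfloor n/(4d^2)\rfloor$. The set $g(B)$ contains a set $B'$ of the same
size. Since $F(a,b)=\gamma_a(g(b))$, the set $C$ formed from $\cA$ and $B'$
as in Proposition \ref{key} is contained in $F(A,B)$. Let $m=|C|$.

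If \eqref{small} fails, then $m\gg\min\{n^2,(pn)^{1/2}\}$ and we are done.
Otherwise
$$
n^7\ll m^5\Big(1+\frac n{p^{1/2}}+\frac{m^3}{n^2p}\Big)^{1/2}\ln n.
$$
Considering which of the three terms in the bracket is largest, we find
$$
m\gg\min\big\{n^{7/5},\ p^{1/20}n^{13/10},\ p^{1/13}n^{16/13}\big\}
(\ln n)^{-1/5}.
$$
The middle term may be dropped, because
$$
p^{1/20}n^{13/10}\ge(n^{7/5})^{7/20}\,(p^{1/13}n^{16/13})^{13/20}.\qedhere
$$
\end{proof}

\section{\bf Further results on these expanders}\label{s4}

Hegyv\'ari and Hennecart measure the quality of an expander by
$\kappa_\alpha(F)$, the largest $\kappa$ such that
$|F(A,B)|\ge|A|^{\kappa-o(1)}$ whenever $|A|\asymp|B|\asymp p^\alpha$ and
$p\to\infty$. In this notation \eqref{old} says that
$\kappa_\alpha(F)\ge\min\{4/3,1/\alpha\}$. Theorem \ref{main} gives:

\begin{cor}
Let $F(x,y)=f(x)+h(x)g(y)$, where $f,g,h\in\mathbb{Z}[x]$, $g$ is not
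constant and $1,f,h$ are linearly independent over $\mathbb{Q}$. Then
$$
\kappa_\alpha(F)\ge
\begin{cases}
7/5&\text{if }0<\alpha\le5/11,\\
(16+1/\alpha)/13&\text{if }5/11\le\alpha\le11/19,\\
(1+1/\alpha)/2&\text{if }11/19\le\alpha\le3/5.
\end{cases}
$$
In particular $\kappa_\alpha(F)>4/3$ for every $\alpha<3/5$.
\end{cor}

For sets of different sizes, Proposition \ref{key} gives growth by a power
as soon as $|A|\ge|B|^{1/3+\varepsilon}$.

\begin{cor}
Let $F$ be as in Theorem \ref{main}. If $d<|A|\le p^{1/3}$ and
$2\le|B|\le p^{1/3}$, then
$$
|F(A,B)|\gg\min\big\{|B|^2,\ |A|^{3/5}|B|^{4/5}(\ln|B|)^{-1/5}\big\}.
$$
\end{cor}

\begin{proof}
As above we pass to a reduced set of size $n\asymp|A|$ and to $g(B)$, of size
$N\asymp|B|$. We have $N^3\le p$. If \eqref{small} fails, then
$m\gg\min\{nN,N^2\}$, which is enough. Otherwise we may assume
$m\le n^{3/5}N^{4/5}$. Then $m^3\le n^2p$, and Proposition \ref{key} gives
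$n^3N^4\ll m^5\ln N$.
\end{proof}

The argument of \cite{HH} rests on an upper bound for the number of
coincidences $F(a,b)=F(a',b')$. For sets of size $n$, Proposition \ref{lewko}
makes this bound $O(n^{8/3}+n^4/p)$, which is the source of \eqref{old}. In a
slightly shorter range than before, we can improve this count as well.

\begin{prop}\label{energy}
Let $F$ be as in Theorem \ref{main}, let $2\le n\le p^{5/12}$ and let
$|A|,|B|\le n$. Then the equation $F(a,b)=F(a',b')$ has
$O(n^{13/5}(\ln n)^{2/5})$ solutions with $a,a'\in A$ and $b,b'\in B$.
\end{prop}

We replace Lemma \ref{growth} by a count of paths with three edges. The link
between such paths and the Szemer\'edi--Trotter theorem goes back to de Caen
and Sz\'ekely \cite{CS}.

\begin{lemma}\label{paths}
Let $\cA$ be reduced with $|\cA|\le n$, where $n\ge3$, and let $X,Y\subset G$
with $|X|\le p$. In the bipartite graph where $x\in X$ is joined to $y\in Y$
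if $yx^{-1}\in\cA$, we have
$$
\sum_{x\sim y}(\deg x-1)(\deg y-1)\ll|X||Y|\ln n.
$$
\end{lemma}

\begin{proof}
All degrees are at most $n$. By \eqref{sidon}, two vertices on the same side
have at most $d^2$ common neighbours. For $X'\subset X$ and $r\ge2$, the
number of $y$ with at least $r$ neighbours in $X'$ is
\begin{equation}\label{richy}
O(|X'|^2/r^3+|X'|/r).
\end{equation}
This follows from \eqref{dual} and Proposition \ref{curves} if $r\ge128d^3$,
and from counting pairs of neighbours otherwise. Summing over $r\le n$, we
see that $X'$ meets $O((|X'||Y|)^{2/3}+|Y|+|X'|\ln n)$ edges. Hence there is
a constant $c_1\ge2$ such that
\begin{equation}\label{richx}
|\{x:\deg x\ge r\}|\ll|Y|^2/r^3+|Y|/r\qquad(r\ge c_1\ln n).
\end{equation}

Call $y$ heavy if $\deg y>|X|^{1/2}$, and $x$ heavy if
$\deg x>\max\{|Y|^{1/2},c_1\ln n\}$. Call the other vertices of degree at
least $2$ light. Dyadic summation in \eqref{richy} gives
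$$
\sum_{y\text{ heavy}}\deg y\ll|X|\ln n,\qquad
\sum_{y\text{ light}}(\deg y)^3\ll|X|^2\ln n.
$$
The same bounds hold with $(x,Y)$ in place of $(y,X)$. Here we use
\eqref{richx} for degrees above $c_1\ln n$, and
$\sum_x\deg x\,(\deg x-1)\le d^2|Y|^2$ for smaller ones.

For fixed $y$ we have $\sum_{x\sim y}(\deg x-1)\le d^2|Y|$. So the edges with
$y$ heavy contribute $O(|X||Y|\ln n)$, and by symmetry so do those with $x$
heavy. By the Cauchy--Schwarz inequality, the remaining edges contribute at
most
$$
\Big(\sum_{x\text{ light}}(\deg x)^3\Big)^{1/2}
\Big(\sum_{y\text{ light}}(\deg y)^3\Big)^{1/2}\ll|X||Y|\ln n.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
We may assume $n$ large. The number of solutions is the square of the
$\ell^2$ norm of the representation function of $F$ on $A\times B$. By the
triangle inequality we may split $A$ and $B$ into $O(1)$ parts. Each root of
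$h$ in $A$ contributes at most $n$ to the norm. We split the rest of $A$ into
parts which $a\mapsto\gamma_a$ maps injectively onto reduced sets, and $B$
into parts on which $g$ is injective. It thus suffices to bound
$\sum_c\rho(c)^2$, where
$$
\rho(c)=|\{(a,b)\in\cA\times B:\ a(b)=c\}|\le n,
$$
$\cA$ is reduced and $|\cA|,|B|\le n$.

Let $t_0=n^{3/5}(\ln n)^{2/5}$. The elements $c$ with $\rho(c)<t_0$
contribute at most $t_0n^2$. For $t_0\le t\le n$ put
$C=\{c:\rho(c)\ge t\}$ and $m=|C|$. Then $m\le n^{7/5}$, so $nm\le p$. We
claim that
\begin{equation}\label{level}
t^2m\ll n^{5/2}+n^{11/4}t^{-1/4}(\ln n)^{1/2}.
\end{equation}
The proposition follows by summing \eqref{level} over
$t=t_0,2t_0,4t_0,\dots$.

To prove the claim we may assume $t^2m\ge40n^{5/2}$. Whenever $a(b)\in C$,
draw an edge labelled $a$ between $b\in B$ and $a(b)$. This bipartite
multigraph has $I\ge tm\ge8\max\{n,m\}$ edges, and the edges at any vertex
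have distinct labels. We repeatedly delete vertices of $B$ of degree less
than $I/(4n)$ and vertices of $C$ of degree less than $I/(4m)$. At least
$I/2$ edges remain. For each of them there are at least $I^2/(64nm)$ ways of
choosing a further edge at each of its two ends.

For $a_1,a_2,a_3\in\cA$ with $a_1\ne a_2$ and $a_2\ne a_3$, let
$w(a_1,a_2,a_3)$ be the number of $b\in B$ such that
$$
a_1(b)\in C,\qquad a_2^{-1}a_1(b)\in B,\qquad a_3a_2^{-1}a_1(b)\in C.
$$
We have just shown that
$$
W:=\sum w\ge\frac{I^3}{128nm}\ge\frac{t^3m^2}{128n}\ge12n^3.
$$
The terms with $w\ge6$ account for at least half of $W$, so H\"older's
inequality gives $\sum w(w-1)(w-2)\gg W^3/n^6$.

Three distinct elements counted by $w(a_1,a_2,a_3)$ form a triple
$(x(0),x(1),x(s))$. The sequence $x$, $a_1x$, $a_2^{-1}a_1x$,
$a_3a_2^{-1}a_1x$ is then a path in the graph of Lemma \ref{paths} with
$X=B_s$ and $Y=C_s$. This path and $s$ determine the triple and
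$a_1,a_2,a_3$. Since $|B_s|\le n^2\le p$, Lemmas \ref{paths} and \ref{ratios}
and the Cauchy--Schwarz inequality yield
$$
\frac{W^3}{n^6}\ll\ln n\sum_s|B_s||C_s|
\ll\ln n\Big(\frac{n^3m^3}p+n^2m^2\ln n\Big)\ll n^2m^2(\ln n)^2.
$$
Hence $t^9m^4\ll n^{11}(\ln n)^2$, which gives \eqref{level}.
\end{proof}

\section{\bf Concluding remarks}

1. We do not expect $7/5$ to be the true exponent. Our result falls short of
the exponent $3/2$ known over $\mathbb{R}$ \cite{SoZ}. It also leaves open
the question, raised in \cite{HH}, of whether the polynomials \eqref{family}
are strong expanders, that is, whether
$\kappa_\alpha(F)=\min\{2,1/\alpha\}$. Pohoata \cite{P} has shown that
near-quadratic expansion fails over $\mathbb{R}$ for $x+y+(x-y)^2$, but this
polynomial does not belong to the family.

2. For $3/5\le\alpha<3/4$ we obtain no improvement on \eqref{old}, while for
$\alpha\ge3/4$ that bound is optimal. The term $(pn)^{1/2}$ in Theorem
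\ref{main} comes from the last condition in \eqref{T}. Once $m$ is larger
than this, a line through $T$ points of $B\times C$ is no richer than an
average line.

3. The proof uses in an essential way that $F$ is an affine function of
$g(y)$, since this is what makes the ratio of a triple invariant. It does not
apply to general polynomials in two variables.

\end{document}
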